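\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Int}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Twisted $\RR^n$-actions without fixed points]
{Twisted $\RR^n$-actions without fixed points and unstable torus fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a flat vector bundle over a closed connected manifold $M$ of dimension
$\geq 3$. An action of $V$ is a homomorphism $V\to TM$ that sends parallel sections to
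commuting vector fields. If the holonomy of $V$ lies in $GL(2,\ZZ)$ and contains a
hyperbolic matrix, then $V$ has a smooth action without fixed points, whatever the
topology of $M$. There is a similar statement in higher rank. It follows that every
$\TT^2$-fibration over $M$ whose monodromy is not virtually unipotent is a
$C^\infty$ limit of foliations with no leaf close to a fibre.
\end{abstract}

\maketitle

\noindent{\em 2020 Mathematics Subject Classification:} 37C85, 57R25, 57R30.

\section{Introduction}\label{sec-1}

All objects are of class $C^\infty$, and $M$ denotes a closed connected manifold of
dimension $m$.

The topology of a manifold forces the actions of $\RR^n$ on it to have small orbits.
Lima \cite{LI} found a fixed point when $M$ is a surface with $\chi(M)\neq0$. Molino and
Turiel \cite{MT} bounded the least dimension of an orbit for every $m$, and Turiel
\cite{TU} carried their bound over to open manifolds.

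The fixed point problem is the infinitesimal form of Rosenberg's problem on the
stability of fibrations. Given a fibration $F\to E\to M$ with closed connected fibre,
must every nearby foliation of $E$ have a compact leaf close to a fibre? It must if
$H_1(F;\RR)=0$ \cite{LR}. It also must if $H_1(F;\RR)=\RR$, the monodromy is trivial and
$\chi(M)\neq0$; see \cite{SE,FU} for circle bundles and \cite{BH} in general. For
$M=S^1$ see \cite{PL}. The next case is $F=\TT^2$. Over a surface with $\chi\neq0$,
Bonatti \cite{B1,B2} proved stability when the monodromy is trivial, and he built an
unstable example with cyclic hyperbolic monodromy. In \cite{NY} he asks which
monodromies lead to stability and which do not. We shall see that over a base of
dimension $\geq3$ one hyperbolic element in the monodromy always destroys stability.

Let $V$ be a flat real vector bundle of rank $n$ over $M$. An {\em action} of $V$ is a
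homomorphism $\rho\colon V\to TM$ such that the vector fields $X_v=\rho(v)$ commute when
$v$ runs over the local parallel sections. A {\em fixed point} is a point where $\rho$
vanishes. For trivial holonomy this is an ordinary action of $\RR^n$.

An automorphism $g$ of a real vector space is a {\em saddle} if it has simple
eigenvalues $\lambda>1>\mu>0$ and the moduli of its other eigenvalues lie in
$(\mu,\lambda)$. An eigenvector for $\lambda$ is an {\em axis} of $g$. The axes of $V$
at $x$ are the axes of the saddles in the holonomy group at $x$. Our main result is the
following.

\begin{theorem}\label{T11}
Suppose that $m\geq3$, that $V$ is spanned by its axes, and that one of these conditions
holds:
\begin{enumerate}[label={\rm(\alph*)}]
\item $V$ has a line subbundle, not necessarily parallel (for instance $n>m$);
\item $n=2$ and the holonomy preserves a lattice.
\end{enumerate}
Then $V$ has an action on $M$ without fixed points.
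\end{theorem}

Call a fibration $p\colon E\to M$ {\em unstable} if there are $\delta>0$ and a smooth
family of foliations $\F_\varepsilon$ of $E$, defined for $\varepsilon$ near $0$, such
that $\F_0$ is the fibration and, for $\varepsilon\neq0$, the projection of every leaf
of $\F_\varepsilon$ has diameter $\geq\delta$.

\begin{theorem}\label{T12}
Let $p\colon E\to M$ be a fibration with closed connected fibre $F$. If the flat bundle
$H_1(F;\RR)$ has a flat quotient satisfying the hypotheses of Theorem \ref{T11}, then
$p$ is unstable.
\end{theorem}

The square $g$ of a hyperbolic matrix of $GL(2,\ZZ)$ is a saddle, and the axes of $g$
and $g^{-1}$ span the plane. Hence:

\begin{corollary}\label{C13}
A $\TT^2$-fibration over a closed connected manifold of dimension $\geq3$ is unstable as
soon as its monodromy contains a hyperbolic matrix.
\end{corollary}

Nothing is assumed about the Euler characteristic of the base, the rest of the monodromy
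or the existence of a section. The subgroups of $GL(2,\ZZ)$ left out are the virtually
unipotent ones. We prove nothing about them; their case contains the problem of common
fixed points of commuting diffeomorphisms near the identity. Nor do we exclude compact
leaves far from the fibres.

The proof removes the discontinuities of a piecewise smooth action by means of a plug.
Its flow is Wilson's mirror plug \cite{WI}, wound along a loop whose holonomy is a
saddle. The holonomy then damps all the generators but one. Damping a vector field by
spiralling goes back to Lima's action of the affine group \cite{LI}, and the discovery
that hyperbolic monodromy can cause instability is Bonatti's \cite{B2}.

The paper has six sections. Section \ref{sec-2} provides the piecewise smooth actions
and Section \ref{sec-3} the plug. Theorems \ref{T11} and \ref{T12} are proved in
Sections \ref{sec-4} and \ref{sec-5}, and Section \ref{sec-6} contains examples. For
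general position, collars and degrees we refer to \cite{HI}, and for transgression to
\cite{BT}.

\section{Preliminary results}\label{sec-2}

Fix metrics on $M$ and on $V$. An {\em action with walls} is an action without fixed
points on the complement of finitely many disjoint compact sets, its {\em walls},
subject to the following condition. Each wall $K$ lies in the hypersurface $s=0$ of a
chart $(y,s)$. On this chart there are two actions $\rho^\pm$, equal at the points
$(y,s)$ with $(y,0)\notin K$, such that the given action is $\rho^\pm$ for $\pm s>0$.

A homomorphism of rank one is locally $\ell\otimes\xi$, where $\ell$ is a section of
$V^*$ and $\xi$ is a vector field. It is an action if and only if
\begin{equation}\label{E21}
\ell\wedge\nabla_\xi\ell=0 .
\end{equation}

\begin{lemma}\label{L21}
Let $\rho_0$ be a homomorphism of rank one on an open set $O\subset M$, which is an
action outside a compact set $Z\subset O$. Given $\delta>0$, there is an action with
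walls $\rho$ on $O$ such that:
\begin{itemize}
\item $\rho$ has the same image as $\rho_0$, satisfies $|\rho-\rho_0|<\delta$, and
equals $\rho_0$ outside the $\delta$-neighborhood of $Z$;
\item the walls are closed $(m-1)$-discs of diameter $<\delta$ in that neighborhood,
transverse to the image of $\rho_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Write locally $\rho_0=\ell\otimes\xi$ with $|\xi|=1$, and $\nabla_\xi\ell=h\ell+\beta$
with $\beta\perp\ell$. The section $\beta$ does not depend on the sign of $\xi$ and is
supported in $Z$. Take a partition of unity $\{\chi_i\}$ near $Z$, subordinate to small
flow boxes $(y,s)$ of length $\eta$ in which $\xi=\p_s$. In the $i$-th box choose a
level $s=c_i$ and solve
$$\nabla_\xi u_i-hu_i=\chi_i\beta$$
on each side of it, with $u_i=0$ near the two ends of the box. Put
$\rho=(\ell-\sum u_i)\otimes\xi$. This does not depend on the sign of $\xi$ and
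satisfies \eqref{E21} off the chosen levels. Up to a constant factor, $|u_i(x)|$ is at
most the integral of $\chi_i|\beta|$ over the integral curve of length $2\eta$ centered
at $x$. So $\sum|u_i|=O(\eta)$.

We make the walls disjoint by treating the boxes in turn. A segment $y=\text{const}$
meets the earlier walls in finitely many points, so it crosses a small disc in some
level that misses them. Split $\chi_i$ by a partition of unity in $y$ subordinate to
finitely many such discs, lying in different levels, and use for each piece its own
level. The estimate is unaffected.
\end{proof}

Let $W$ be a Euclidean plane. A {\em fan} is a cyclically ordered set of unit vectors
$a_1,\dots,a_k$, $k\geq3$, which cuts $W$ into $k$ open cones $C_j$ of angle $<\pi$. Here
$C_j$ lies between $a_j$ and $a_{j+1}$.

\begin{lemma}\label{L22}
A fan determines a compact disc with corners $\Delta$, bounded by $k$ {\em sides}
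alternating with $k$ {\em mouths}, and an action of $W$ without fixed points near
$\Delta$, with these properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item Near the $j$-th side the action has kernel $\RR a_j$, and it is tangent to that
side.
\item The mouths have disjoint collars, the {\em cusps}, with coordinates
$(w,s)\in[-1,1]\times[0,1]$. The mouth is $s=1$ and the edges $w=\pm1$ lie in the sides.
On the $j$-th cusp
\begin{equation}\label{E22}
\rho=\ell(w)\otimes\p_s+\ell'(w)\otimes\p_w ,
\end{equation}
where $\ell(w)>0$ on $C_j$, and $\ell'=0$ near $w=\pm1$.
\item Formula \eqref{E22} remains an action if $\ell'$ is multiplied by a constant.
\end{enumerate}
The construction is natural and depends smoothly on the metric and the fan.
\end{lemma}

\begin{proof}
Let $(x_j,u_j)$ be orthonormal coordinates on $W$ with $\p/\p u_j=a_j$. Glue to $W$ the
half-planes $\{(x_j,y_j): y_j<1\}$ by $u_j=\exp(1/y_j)$ for $0<y_j<1$. The resulting
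surface is Hausdorff, since half-strips of different directions are disjoint near
infinity. We have $\p/\p u_j=-y_j^2\exp(-1/y_j)\,\p/\p y_j$, which extends smoothly by
zero to $y_j\leq0$. So the translations of $W$ extend to an action, whose kernel on
$y_j\leq0$ is $\RR a_j$.

In $C_j=\{\alpha a_j+\alpha'a_{j+1}:\alpha,\alpha'>0\}$ take the curve
$\min(\alpha,\alpha')=1$, with its corner rounded convexly in a fixed symmetric way. On
its two ends $x_j$, respectively $x_{j+1}$, is constant. It therefore extends to a
compact arc from $y_j=-1$ to $y_{j+1}=-1$, which we parametrize by $w$. All the fields
$X_v$, $v\in C_j$, cross this arc transversally in the same sense. The cusp is the
region swept out by the arc under the flow of $X_d$, $d=a_j+a_{j+1}$, for times
$0\leq s\leq1$. Let $\Delta$ be bounded by the arcs $s=1$ and by segments of the lines
$y_j=-1$. It is a disc, made of a compact part of $W$ and $k$ half-strips, each closed
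off by a rectangle.

On the cusp $X_d=\p_s$, so all coefficients are independent of $s$. This gives (ii). It
also gives (iii), because $W$ is spanned by $d$ and one more vector.
\end{proof}

We call $\Delta$ a {\em cell}. If $\ell'$ is replaced by $0$ near the mouths, the action
has rank one along $\p\Delta$. Along the $j$-th mouth its kernel goes from $\RR a_j$ to
$\RR a_{j+1}$ without meeting $C_j$. Its image is tangent to the sides and transverse to
the mouths. Consequently
\begin{equation}\label{E23}
\text{\em along $\p\Delta$ the kernel and the image each make $\pm(k-2)$ half-turns.}
\end{equation}

Now let $S\subset M$ be a closed submanifold of codimension two, $W$ a Euclidean plane
bundle over $S$ with a smooth field of fans, and $V|_S\to W$ an epimorphism. The cells
form a disc bundle $\pi\colon N\to S$. If $N$ is identified with a tubular neighborhood
of $S$, then $V$ acts on $N$ along the fibres. We call $N$ a {\em family of cells}.

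Its cusps are closed as follows. Let $\widehat S$ be the $k$-fold covering of $S$ whose
points are the cones. Take finitely many charts $\{z\in\RR^{m-2}:|z|\leq3\}$ of
$\widehat S$, a partition of unity $\{\chi_i\}$ with $\chi_i$ supported in the part
$|z|<1$ of the $i$-th chart, and distinct levels $s_i\in(0,1)$. In \eqref{E22} multiply
$\ell'$ by $1-\sum_{s_i<s}\chi_i$. By (iii) the result is an action with walls, of rank
one near $\p N$. Its $i$-th wall lies in $\{|z|<1,\ |w|<1,\ s=s_i\}$. These are the
{\em cusp walls}.

\section{A plug for commuting vector fields}\label{sec-3}

Let $g$ be a saddle with axis $e$, and let $H$ be the invariant complement of $\RR e$.
Let $\varphi\neq0$ be a linear form with $\varphi\circ g=\mu\varphi$. We call it the
{\em weak form} of $g$. Note that $\varphi(e)=0$.

Set $D=\{z\in\RR^{m-2}:|z|\leq3\}$ and $P=(\RR/\ZZ)\times D\times[-1,1]$, with
coordinates $(\theta,z,s)$, and write $r=|z|$. Consider the flat bundle over $P$ with
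holonomy $g$. For the appropriate orientation of the circle, an action of this bundle is
a linear family of commuting vector fields on the universal covering with
\begin{equation}\label{E31}
X_v(\theta-1,z,s)=X_{gv}(\theta,z,s).
\end{equation}

\begin{lemma}\label{L31}
Let $\rho$ be an action defined on a neighborhood of $\{r\geq1\}\cup\{s=\pm1\}$ in $P$.
Assume that
$$X_e=\lambda^{-\theta}\p_s,\qquad X_v\equiv\varphi(v)f\,\p_\theta \pmod{\p_s},$$
where the function $f$ vanishes when $\theta$ is outside a proper closed arc $I$ of
$\RR/\ZZ$. Then there is an action $\rho'$ on $P$ without fixed points that equals
$\rho$ near $\p P$. The $z$-component of each of its fields is proportional to $z$, and
$\rho'$ has rank one if $f=0$.
\end{lemma}

No relation is assumed between the data on the faces $s=-1$ and $s=1$ inside $r<1$.

\begin{proof}
{\em Step 1: the flow.} Put $\kappa=\exp(-1/(r-1))$ for $r>1$ and $\kappa=0$ for
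$r\leq1$. Choose functions $G(r,s)\geq0$ and $\psi(r,s)$, independent of $r$ near $r=0$,
such that:
\begin{itemize}
\item $G$ is even in $s$ and vanishes only on $\{r\leq1,\ s=\pm1/2\}$;
\item $\psi$ is odd in $s$, and $\psi\geq0$ for $s\leq0$;
\item $G=(s+\frac12)^2+\kappa^2$ and $\psi=1$ if $r\leq\frac54$ and
$|s+\frac12|\leq\frac18$;
\item $G=1$ and $\psi=0$ if $r\geq\frac32$ or $|s|\geq\frac34$.
\end{itemize}
The field $U=G\p_s+\psi\p_\theta$ has no zeros. We shall take $X'_e=\lambda^{-\theta}U$.

Let $O^\pm=\{r>1\}\cup\{\pm s>1/2\}$. On $O^-$ define
$$\Theta=\int_{-1}^s\frac{\psi}{G}\,ds,\qquad
\Xi=-1+\int_{-1}^s\frac{\lambda^{\Theta}}{G}\,ds,\qquad
\theta_0=\theta-\Theta,\qquad x=\lambda^{\theta_0}\Xi .$$
Then $(\theta_0,z,x)$ are coordinates in which $X'_e=\p_x$. Near $s=-1$ they reduce to
$(\theta,z,\lambda^\theta s)$. For $r>1$ the function $\Theta$ is even in $s$. So near
$s=1$ they reduce to $(\theta,z,\lambda^\theta(s+\tau))$, where $\tau(r)=\Xi(r,1)-1$.

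{\em Step 2: the delay $\lambda^\theta\tau$.} The other generators can cross the plug
unchanged only if they preserve this delay. We arrange this now. For $1<r\leq5/4$ set
$$T=\int_{-1/8}^{1/8}\frac{du}{u^2+\kappa^2}=\frac\pi\kappa-\frac{2\arctan(8\kappa)}{\kappa}.$$
Both $\lambda^{-T}$ and $1/T'$ extend smoothly to $r=1$ and are flat there. Moreover
$T'<0$ near $r=1$. We have $\tau+2=2\int_{-1}^0\lambda^\Theta G^{-1}ds$. Splitting this
integral at $s=-\frac12\pm\frac18$ gives $\tau=A\lambda^T+B$, with $A,B$ smooth on
$[1,5/4]$ and $A>0$. Hence $\tau\to\infty$ and $\tau'<0$ as $r\to1$, and
$$\frac\tau{\tau'}=\frac1{T'}\cdot
\frac{A+B\lambda^{-T}}{A\log\lambda+(A'+B'\lambda^{-T})/T'}$$
is smooth and flat at $r=1$.

Choose a smooth $\tilde\tau\geq\tau$ with $\tilde\tau'<0$ on $(1,2)$ that equals $\tau$
near $1$, equals $\exp(-\exp(1/(2-r)))$ just to the left of $2$, and vanishes for
$r\geq2$. Add $(\tilde\tau-\tau)(r)\,b(s)$ to $1/G$, where $b\geq0$ is even, has
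integral $1$ and is supported in $3/4<|s|<7/8$. This leaves $\Theta$ unchanged and
replaces $\tau$ by $\tilde\tau$, which we rename $\tau$. The vector field
$$R=-(\log\lambda)\,\frac{\tau}{\tau'}\,\p_r\qquad(1<r<2)$$
now extends smoothly by zero to $D$, and
\begin{equation}\label{E32}
(\p_\theta+R)(\lambda^\theta\tau)=0\qquad\text{for } r>1 .
\end{equation}
Let $\Phi_t$ be the flow of $R$, and let $h$ be a function on $\RR/\ZZ$ with $h'=1$ on
$I$. Conjugate $\rho$ by $(\theta,z,s)\mapsto(\theta,\Phi_{h(\theta)}(z),s)$. This map
preserves $X_e$, the set $r\geq1$ and the rays of $D$. Thus we may assume that
$X_v\equiv\varphi(v)f\,(\p_\theta+R)$ modulo $\p_s$.

{\em Step 3: the action.} In the coordinates $(\theta,z,x=\lambda^\theta s)$ we have
$X_e=\p_x$. So near $s=\pm1$
\begin{equation}\label{E33}
X_v=\varphi(v)f^\pm(\theta,z)\,(\p_\theta+R)+t^\pm_v(\theta,z)\,\p_x ,
\end{equation}
and the coefficients for the two signs agree when $r\geq1$. Define $X'_v$ on $O^-$ by
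\eqref{E33} with the minus sign, read in the coordinates $(\theta_0,z,x)$ of Step 1.
Define it on $O^+$ in the same way, with the plus sign and with the coordinates obtained
by integrating from $s=1$. On $O^-\cap O^+=\{r>1\}$ the latter are
$(\theta_0,z,x-\lambda^{\theta_0}\tau)$, so the two definitions agree by \eqref{E32}. We
get commuting fields on $O^-\cup O^+$ that satisfy \eqref{E31} and equal the $X_v$ near
$\p P$. On the remaining set $\Lambda=\{r\leq1,\ |s|\leq1/2\}$ put
$X'_e=\lambda^{-\theta}U$, and $X'_v=0$ for $v\in H$.

{\em Step 4: smoothness.} Let $v\in H$. It suffices to show that $X'_v$ and all its
derivatives tend to zero as one approaches $\Lambda$ from outside. By symmetry we may
work on $O^-\cap\{s\leq0\}$, with $\theta$ bounded. In the coordinates $(\theta,z,s)$,
\begin{multline}\label{E34}
X'_v=\varphi(v)f^-(\theta_0,z)\Big[(1+R\Theta)\,\p_\theta+R
-\lambda^{-\Theta}(\Xi\log\lambda+R\Xi)\,U\Big]\\
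+t_v^-(\theta_0,z)\,\lambda^{-\theta}U ,
\end{multline}
as one checks by applying both sides to $\theta_0$, $z$ and $x$. By \eqref{E31},
$$f^-(\theta-1,z)=\mu f^-(\theta,z),\qquad t^-_v(\theta-1,z)=t^-_{gv/\lambda}(\theta,z).$$
Now $\mu<1$, and $g/\lambda$ has spectral radius $<1$ on $H$. So there is $c>0$ such that
$f^-$, $t_v^-$ and all their derivatives, evaluated at $(\theta_0,z)$, are
$O(\exp(-c\Theta))$.

Let $q(r,s)=\min_{s'\leq s}G(r,s')$; it tends to zero as one approaches $\Lambda$. Every
derivative of $\Theta$ is $O(q^{-j})$ for some $j$. Since $\Theta$ is non-decreasing in
$s$, the function $\Xi$ and each of its derivatives are $O(\lambda^\Theta q^{-j})$ for
some $j$. Finally, if $q$ is small, then $q=u^2+\kappa^2$ with $u=\min(s+\frac12,0)$.
When $s'+\frac12\in[u-\sqrt q,u]$ we have $\psi=1$ and $G\leq4q$, whence
$\Theta\geq1/(4\sqrt q)$. By \eqref{E34}, every derivative of $X'_v$ is therefore
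$O\big(q^{-j}\exp(-c/(4\sqrt q))\big)$ for some $j$, and tends to zero.

So the $X'_v$ are smooth. They commute on $\Lambda$ as well, since those with $v\in H$
are flat there. The field $X'_e$ has no zeros, and the last two assertions of the lemma
follow from \eqref{E34}.
\end{proof}

Let $K$ be a wall of an action with walls. A {\em screen} for $K$ is an embedded
hypersurface $\Sigma=(\RR/\ZZ)\times D$ that misses the other walls, coincides near $K$
with the hypersurface $s=0$, and satisfies:
\begin{enumerate}[label={\rm(S\arabic*)}]
\item $K\subset\{r<1\}$, and the holonomy of $V$ over $\Sigma$ is generated by a saddle,
with axis $e$ and weak form $\varphi$;
\item $X_e$ is transverse to $\Sigma$, and along $K$ its two values point to the same
side;
\item along $\Sigma$, on either side, $X_v\equiv\varphi(v)f\,\p_\theta$ modulo $X_e$,
where $f$ vanishes for $\theta$ outside a proper closed arc.
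\end{enumerate}

\begin{corollary}\label{C32}
A wall that has a screen $\Sigma$ can be removed, without creating fixed points, by
changing the action in an arbitrarily thin box $P=\Sigma\times[-1,1]$.
\end{corollary}

\begin{proof}
Orient $\theta$ so that \eqref{E31} holds, and replace $e$ by a small multiple. Send
$(\theta,z,s)$ to the point reached from $(\theta,z)\in\Sigma$ by the flow of $X_e$ at
time $\lambda^\theta s$. This embeds $P$ in $M$, smoothly except for a crease along $K$.
By (S2) and the uniqueness of collars, the crease can be smoothed in a small
neighborhood of $K$. Now Lemma \ref{L31} applies.
\end{proof}

For a cusp wall the fields are tangent to the fibres of $\pi$, and we smooth the crease
within these fibres.

\section{Proof of Theorem \ref{T11}}\label{sec-4}

By Corollary \ref{C32}, it is enough to construct on $M$ an action with walls whose
walls have disjoint screens.

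\subsection{Existence of a homomorphism of rank one outside the cells}\label{sec-41}

Call a family of cells {\em adapted} if near each point of $\widehat S$ there is a saddle
of the holonomy group such that its axis, extended as a parallel section, maps into the
corresponding open cone, and its weak form factors through $W$. We close the cusps of
such a family with charts so small that one saddle serves on each chart.

\begin{proposition}\label{P41}
There are a finite disjoint union $N\subset M$ of adapted families of cells and a
homomorphism $\rho_0$ of rank one on $M-\Int N$ that continues their actions smoothly
across $\p N$. At least one of the families has $k=3$.
\end{proposition}

\begin{proof}
{\em Step 1: the kernel.} We first find an adapted family $N_0$, possibly empty, and a
line subbundle $L\subset V^*$ over $M-\Int N_0$ that annihilates the kernel of the
action along $\p N_0$. In case (a) take $N_0=\emptyset$.

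In case (b) we claim that $V$ has a smooth field of fans over $M$ with an axis in every
open cone. The axes at a point fill either two lines or infinitely many, since under a
saddle any line other than its two eigenlines has an infinite orbit. If there are two
lines, take the four rays that bisect their angles.

Otherwise identify $V_x$ with $\CC$ by a similarity, and let $\mathfrak d\neq0$ be the
discriminant $g_2^3-27g_3^2$ of the lattice \cite[Ch.~VII]{SR}. As $\mathfrak d$ has
weight $12$, the condition $v^{12}\mathfrak d\in\RR$ defines twelve equally spaced lines
that do not depend on the identification. Next choose smooth positive probability
densities $\nu_x$ on the projective lines $P(V_x)$ such that every open arc free of axes
has measure $<1/12$. Locally this is done by spreading almost all the mass evenly over
small neighborhoods of fifty lines of axes. The condition is convex, so a partition of
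unity gives a global choice. Moser's isotopy carries the normalized angular measure to
$\nu_x$. It is canonical once the primitive of the difference of the two measures is
required to have mean zero. The images of the twelve lines give the required fans, with
$k=24$.

Let $\sigma$ be a section of $V$ transverse to zero, $S$ its zero set, and $N_0$ the
bundle of cells of $W=V|_S$. Identify $\p N_0$ with the bundle of rays of $V|_S$, sending
the midpoint of the $j$-th side to $a_j$. By Smale's theorem \cite{SM} this extends to an
isomorphism of disc bundles. So $N_0$ becomes a tubular neighborhood of $S$, on whose
boundary $\sigma$ spans the tautological ray. It is an adapted family.

Over $M$ consider the bundle map from rays to lines that sends $a_j$ to $\RR a_j$, and
sends the rays of $C_j$ at constant angular speed onto the arc from $\RR a_j$ to
$\RR a_{j+1}$ that avoids $C_j$. Applied to $\sigma$, it gives a line subbundle of $V$
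over $M-\Int N_0$. By the description preceding \eqref{E23}, this subbundle is homotopic
on $\p N_0$ to the kernel of the action. After a homotopy in a collar, its annihilator is
the required $L$.

{\em Step 2: the image.} The action along $\p N_0$ is a nowhere zero section of
$L\otimes TM$, a bundle of rank $m$. Extend it to $M-\Int N_0$ with finitely many
non-degenerate zeros. We shall cancel these zeros by means of triangular cells.

Take a small ball and a saddle $g$ of the holonomy group there. Let $e_\pm$ be axes of
$g^{\pm1}$, and let $e_\pm^*$ be the dual forms that vanish on the other generalized
eigenspaces. Map $V$ onto $W=\RR^2$ by $(e_+^*,e_-^*)$, and take the fan with directions
$(0,1)$, $(-1,-1)$, $(1,-1)$. Its cones contain the images of $-e_+$, $-e_-$ and $e_+$.
The weak form of $g^{\pm1}$ is $e_\mp^*$. So every constant family of these cells inside
the ball is adapted.

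On a smaller ball free of zeros, deform $L$ and the section until the latter is
$e_+^*\otimes\p_m$, where $\p_m=\p/\p x_m$. Let $A$ be a compact smooth domain in the
hyperplane $x_m=0$, and let $N_A=\p A\times D^2$ be a thin tube around $\p A$. Let $Y$ be
a vector field on $A$ with non-degenerate zeros that equals, near $A\cap N_A$, the
outward unit normal or the inward one. Take $\eta$ smaller than the radius of the tube.
On the slab $(A\times[-\eta,\eta])-\Int N_A$ replace the section by
\begin{equation}\label{E41}
(\cos t\;e_+^*\pm\sin t\;e_-^*)\otimes(\cos t\;\p_m+\sin t\;Y),
\end{equation}
where $t=t(x_m)$ increases from $0$ to $\pi$ and is flat at both ends. Change $L$
accordingly.

On all the circles $\{\text{point}\}\times\p D^2$ we now have the same loop of rank one
maps from $W$ to the tangent plane of $D^2$. Its kernel and its image each make one
half-turn, in senses determined by the sign in \eqref{E41} and by the sign of $Y$. Such
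loops are classified by these two winding numbers. By \eqref{E23} we can fix the signs so
that, after a homotopy in a collar, $N_A$ is filled by the constant family of triangular
cells.

The zeros of \eqref{E41} are the points where $t=\pi/2$ and $Y=0$. Trivialize $L$ off the
face $t=\pi$ by the first factor of \eqref{E41}, continued by $e_+^*$. By the
Poincar\'e--Hopf theorem the new zeros have total degree $\pm\chi(A)$, with a sign
independent of $A$. Taking for $A$ a ball, or a ball with two $1$-handles, we obtain both
$+1$ and $-1$.

Next to each old zero insert such a block of the opposite degree. Join the old zero to
the new ones by a tree that avoids the tubes and the face $t=\pi$. The total degree in a
ball around this tree is zero, so these zeros can be removed. If there were no old zeros,
insert two blocks of opposite degrees and cancel them against each other.
\end{proof}

\subsection{A construction of good loops}\label{sec-42}

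A loop is {\em good} for a homomorphism $\rho$ if it preserves the orientation of $M$,
its holonomy is a saddle, and $\rho(e(t))\neq0$ all along it, where $e(t)$ is the
parallel transport of an axis of that saddle. This depends only on the kernel of $\rho$,
and it is a $C^0$-open condition on the loop and on $\rho$. The square of a saddle has
the same axis and weak form, so every axis comes from a loop that preserves the
orientation.

\begin{lemma}\label{L42}
One can deform $\rho_0$, away from $N$, into a homomorphism $\rho_1$ of rank one such
that:
\begin{enumerate}[label={\rm(\arabic*)}]
\item for each cusp wall, the segment $\{z=0,\ s=s_i\}$ is completed by a path in
$M-\Int N$ to a good loop, whose holonomy has the axis and the weak form chosen for that
wall;
\item $\rho_1$ is an action outside a compact set $Z\subset M-N$, each point of which
lies on a good loop in $M-N$.
\end{enumerate}
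\end{lemma}

\begin{proof}
The axes span $V$. So $M-\Int N$ is covered by finitely many balls and half-balls $O_j$,
each with a parallel axis $e_j$ such that $\rho_0(e_j)\neq0$ near $\overline O_j$. Since
$N$ is a tube around a submanifold of codimension two, $M-N$ is connected and
$\pi_1(M-N)\to\pi_1(M)$ is onto. Choose a loop in $M-N$, based in $O_j$, that preserves
the orientation and whose holonomy is a saddle with axis $e_j$. Likewise complete each
segment in (1) by a path, so that the resulting loop preserves the orientation and has
the prescribed axis and weak form.

Let $c$ be one of these finitely many paths and $e$ its axis. Trivialize $V$ along $c$ by
parallel transport and write $\rho_0=\ell\otimes\xi$. The line $\RR\ell$ describes a path
in $\RR P^{n-1}$ with both ends in the contractible set $\{\ell(e)\neq0\}$. It therefore
defines an element of $\pi_1(\RR P^{n-1})$. A detour around a triangular cell leaves the
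homotopy class of $c$ in $M$ unchanged, and by \eqref{E23} it changes this element by a
generator. So we may assume that the element is trivial. As $m\geq3$, we may also assume
that the paths are embedded and disjoint. There is then a homotopy $\ell_u(t)\neq0$,
$0\leq u\leq1$, from $\ell|_c$ to a path with $\ell_1(t)(e)\neq0$, supported in the
interior of a closed subarc $J$ that omits the ends of $c$.

We realize this homotopy in a thin tube $J\times D^{m-1}$. By a $C^0$-small change, make
$\ell$ depend only on $t\in J$ in the tube. Let $\zeta$ generate the rotations of the
first two coordinates of $D^{m-1}$. Choose an invariant compact domain
$B\subset\Int D^{m-1}$ with $\zeta\neq0$ on $\p B$: a disc if $m=3$, and an unknotted
$S^1\times D^{m-2}$ if $m\geq4$. Both $B$ and its complement are connected. The set
$\{\zeta\neq0\}$ has the homotopy type of a circle, and $S^{m-1}$ is simply connected. So
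$\xi$ can be deformed through nowhere zero fields, near $J\times\p B$, until it equals
$\zeta$ on a neighborhood of $J\times\p B$.

Take an invariant function $b\colon D^{m-1}\to[0,1]$ such that $\{b=1\}=B$, the set
$\{b=0\}$ is connected, and $\xi=\zeta$ wherever $0<b<1$. In the tube replace $\ell$ by
$\ell_b(t)$. Do this for every $c$, in disjoint tubes, and call the result $\rho_1$.
Rerouted through $J\times B$, each $c$ gives a good loop. This proves (1).

Where $0<b<1$, the form $\ell_b(t)$ is constant along $\zeta$, so $\rho_1$ is an action
by \eqref{E21}. Let $Z$ be the closure of the set where \eqref{E21} fails, and let
$x\in Z$. If $x$ lies in some $J\times B$, join it to the rerouted path inside
$J\times B$. For a path coming from (1) this gives a good loop that still crosses $N$.
Slide its segment along the cusp to the mouth and then just outside $N$; by Lemma
\ref{L22}(ii) the loop stays good.

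In all other cases the kernel of $\rho_1$ at $x$ is close to that of $\rho_0$. If $x$ is
in a tube, it can be joined to the outside within a disc $\{t\}\times D^{m-1}$ through
points with the same property. Let $x\in O_j$. The tubes are thin neighborhoods of arcs
and $m\geq3$, so we can continue to the base point of the $j$-th loop by a path that
stays near $O_j$ and avoids the tubes. Along the whole path $\rho_1(e_j)\neq0$.
Conjugating the $j$-th good loop by this path proves (2).
\end{proof}

\subsection{End of the proof of Theorem \ref{T11}}\label{sec-43}

Apply Lemma \ref{L21} to $\rho_1$ on $M-N$. Together with the actions on $N$, this gives
an action with walls $\rho$ on $M$. Its walls are the cusp walls and some discs of
diameter $<\delta$ near $Z$.

Since $Z$ is compact, finitely many good loops, conjugated by short paths, serve for all
the points of a neighborhood of $Z$. Take $\delta$ so small that these loops and those of
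Lemma \ref{L42}(1) are good for $\rho$, and remain good after being pushed around the
small walls. We obtain for each small wall $K$ an arc in $M-N$ from $\p K$ to $\p K$, and
for each cusp wall an arc joining the two ends of its segment. Each arc closes up to a
good loop and misses the other walls. By general position the arcs are embedded, disjoint
and nowhere tangent to the line field $\rho(V)$.

Thicken each arc to a thin band of dimension $m-1$ transverse to this line field. For a
small wall, attach the band to a slightly larger disc. For a cusp wall, attach it to the
two ends $w=\pm1$ of the piece $\{|z|\leq3,\ s=s_i\}$, letting it taper just outside $N$.
We get disjoint hypersurfaces $\Sigma$, each a disc bundle over the circle. Each is
co-oriented by $X_e$, and its core preserves the orientation of $M$. Hence
$\Sigma=(\RR/\ZZ)\times D$, with the wall in $r<1$. For a cusp wall we choose the
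coordinates so that on $\Sigma\cap N$ the variable $z$ is that of the chart and $\theta$
is an affine function of $w$.

Conditions (S1) and (S2) hold by construction; in a cusp we use that $\ell(w)(e)>0$.
Outside $N$ the action has rank one, so (S3) holds there with $f=0$. In a cusp,
\eqref{E22} gives
$$X_v\equiv\Big(\ell'-\frac{\ell'(e)}{\ell(e)}\,\ell\Big)(v)\;\p_w\pmod{X_e}.$$
The form in parentheses factors through the plane $W$ and vanishes on $e$. So does
$\varphi$, because the family is adapted. Hence the first is a multiple of the second,
and (S3) holds.

All the walls thus have disjoint screens. Corollary \ref{C32} removes them, and Theorem
\ref{T11} is proved. \qed

\section{Proof of Theorem \ref{T12}}\label{sec-5}

Let $V$ be the given quotient of $H_1(F;\RR)$ and let $\rho$ be the action constructed
above. The next lemma is what allows fibrations without a section.

\begin{lemma}\label{L51}
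Every class in $H^2(M;V)$ is represented by a form $\Omega$ with $\Omega(X_v,X_{v'})=0$
for all $v,v'$.
\end{lemma}

\begin{proof}
Let $N'$ be the union of $N$ and the boxes $P$ of the cusp walls. It is obtained from $N$
by attaching $1$-handles, and outside it $\rho$ has rank one. Let $\pi\colon N\to S$ be
the projection, and let $\Omega_S$ be the restriction to $S$ of any representative
$\Omega_0$.

Define a closed form $\Omega'$ near $N'$ as follows. Near $N$ it is $\pi^*\Omega_S$. On
the chart $D$ of a cusp wall write $\Omega_S=d\beta$, where $\beta$ is the primitive given
by the radial homotopy; it vanishes on radial vectors. On the corresponding handle put
$\Omega'=d(h(\theta)\beta)$. Here $h=1$ near the two ends, $h=0$ in the middle, and
$\beta$ is extended from each end by parallel transport.

In $N$, outside the boxes, the $X_v$ are tangent to the fibres of $\pi$. In the boxes
their $z$-components are radial by Lemma \ref{L31}. Hence $\Omega'(X_v,X_{v'})=0$ on
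$N'$. The restriction $H^2(N';V)\to H^2(S;V)$ is injective, so $\Omega_0-\Omega'$ is
exact near $N'$. Subtracting from $\Omega_0$ the differential of a cut-off primitive
gives $\Omega$.
\end{proof}

The quotient map is a parallel section of $H^1(F;\RR)\otimes V$, and classes of degree
one are transgressive. So there is a $V$-valued $1$-form $\vartheta$ on $E$ that
represents this class on every fibre and satisfies $d\vartheta=p^*\Omega$. After adding a
form pulled back from $M$, we may take $\Omega$ as in Lemma \ref{L51}. Consider
$$\mathcal D_\varepsilon=\ker\big(p_*-\varepsilon\,\rho\circ\vartheta\colon TE\to p^*TM\big).$$
For small $\varepsilon$ this is a smooth family of distributions of codimension $m$, and
$\mathcal D_0$ is tangent to the fibres. In local coordinates $x^i$ on $M$ and a parallel
frame of $V$, it is defined by the forms
$\omega^i=dx^i-\varepsilon\sum_aX_a^i\vartheta^a$. On $\mathcal D_\varepsilon$,
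$$d\omega^i=-\frac{\varepsilon^2}2\sum_{a,b}[X_a,X_b]^i\,\vartheta^a\wedge\vartheta^b
-\varepsilon\sum_aX^i_a\,p^*\Omega^a=0,$$
since $p_*\mathcal D_\varepsilon$ lies in the image of $\rho$. So $\mathcal D_\varepsilon$
defines a foliation $\F_\varepsilon$.

Fix $x_0\in M$. The periods of $\vartheta$ on the fibre span $V_{x_0}$, and $\rho$ does
not vanish at $x_0$. So there are a loop $\gamma$ in the fibre and a coordinate $x^1$
with $dx^1\big(\rho(\int_\gamma\vartheta)\big)=1$ at $x_0$. Trivialize $E$ over a small
ball $B$ centered at $x_0$. For small $\varepsilon$, paths in $F$ lift to the leaves as
long as the lifts stay over $B$. Along a lift of $\gamma$ the coordinate $x^1$ changes by
$$\varepsilon\big(1+O(\operatorname{diam}B+|\varepsilon|)\big).$$
If $\varepsilon\neq0$, repeating $\gamma$ shows that every leaf that meets $p^{-1}(B)$
reaches $p^{-1}(\p B)$. Take finitely many such balls whose concentric balls of half the
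radius cover $M$. This bounds from below, independently of $\varepsilon$, the diameter of
the projection of every leaf. \qed

\section{Examples}\label{sec-6}

\begin{example}\label{E61}
Let $m\geq3$ and let $\widehat M\to M$ be a connected infinite cyclic covering with
generator $T$. Given $\lambda>1>\mu>0$, apply Theorem \ref{T11}(a) to a sum of two flat
line bundles. We get commuting vector fields $X,Y$ on $\widehat M$, without common zeros,
such that $T_*X=\lambda X$ and $T_*Y=\mu Y$. By Corollary \ref{C13}, every such $M$ is
also the base of an unstable $\TT^2$-fibration. One can take
$M=\CC P^2\,\#\,(S^1\times S^3)$, whose Euler characteristic and signature are both $1$.
\end{example}

\begin{example}\label{E62}
Let $m\geq4$ and $\pi_1(M)=SL(2,\ZZ)$, and let $V$ be the tautological flat plane bundle.
Its Euler class comes from a class in $H^2(SL(2,\ZZ);\ZZ)$ whose restriction to
$\ZZ/3$ has order $3$. The second cohomology of $\pi_1(M)$ injects into that of $M$, so
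twice the Euler class is not zero and $V$ has no line subbundle. Thus $V$ acts without
fixed points by Theorem \ref{T11}(b), but every such action has orbits of dimension two,
even if $\chi(M)=0$.
\end{example}

\begin{example}\label{E63}
Let $m\geq3$. A $\TT^n$-fibration over $M$ is unstable in each of the following cases.
\begin{itemize}
\item The monodromy is generated by one matrix, which has a real eigenvalue of modulus
$>1$ and a real eigenvalue of modulus $<1$. Indeed, these eigenvalues give a flat
quotient that is a sum of two line bundles.
\item The monodromy has finite index in $SL(n,\ZZ)$ and $n>m$. Indeed, it contains a
power of the saddle
$\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)\oplus\mathrm{Id}$, and the
axes span by irreducibility.
\end{itemize}
\end{example}

\begin{thebibliography}{99}

\bibitem{B1} C. Bonatti, {\em Un point fixe commun pour des diff\'eomorphismes
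commutants de $S^2$}, Ann. of Math. {\bf 129} (1989), 61--69.

\bibitem{B2} C. Bonatti, {\em Diff\'eomorphismes commutants des surfaces et stabilit\'e
des fibrations en tores}, Topology {\bf 29} (1990), 101--126.

\bibitem{BH} C. Bonatti and A. Haefliger, {\em D\'eformations de feuilletages}, Topology
{\bf 29} (1990), 205--229.

\bibitem{BT} R. Bott and L. W. Tu, {\em Differential forms in algebraic topology},
Springer, 1982.

\bibitem{FU} F. B. Fuller, {\em An index of fixed point type for periodic orbits}, Amer.
J. Math. {\bf 89} (1967), 133--148.

\bibitem{HI} M. W. Hirsch, {\em Differential topology}, Springer, 1976.

\bibitem{LR} R. Langevin and H. Rosenberg, {\em On stability of compact leaves and
fibrations}, Topology {\bf 16} (1977), 107--111.

\bibitem{LI} E. L. Lima, {\em Common singularities of commuting vector fields on
$2$-manifolds}, Comment. Math. Helv. {\bf 39} (1964), 97--110.

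\bibitem{MT} P. Molino and F.-J. Turiel, {\em Dimension des orbites d'une action de
$\RR^p$ sur une vari\'et\'e compacte}, Comment. Math. Helv. {\bf 63} (1988), 253--258.

\bibitem{NY} S. Nariman and M. Yazdi, {\em Problem list on foliations and diffeomorphism
groups}, arXiv:2503.18274.

\bibitem{PL} J. F. Plante, {\em Stability of codimension one foliations by compact
leaves}, Topology {\bf 22} (1983), 173--177.

\bibitem{SE} H. Seifert, {\em Closed integral curves in $3$-space and isotopic
two-dimensional deformations}, Proc. Amer. Math. Soc. {\bf 1} (1950), 287--302.

\bibitem{SR} J.-P. Serre, {\em A course in arithmetic}, Springer, 1973.

\bibitem{SM} S. Smale, {\em Diffeomorphisms of the $2$-sphere}, Proc. Amer. Math. Soc.
{\bf 10} (1959), 621--626.

\bibitem{TU} F.-J. Turiel, {\em On the minimal dimension of the orbits of a
$\RR^n$-action}, arXiv preprint, May 2022.

\bibitem{WI} F. W. Wilson, {\em On the minimal sets of non-singular vector fields}, Ann.
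of Math. {\bf 84} (1966), 529--536.

\end{thebibliography}

\end{document}
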